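\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\title{Caustics of light cones around a rotating black hole: The four-cusp problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Numerical and perturbative computations suggest that every caustic of a Kerr light cone is a tube whose sections have four cusps. We prove this for all but finitely many orders, for every rotating subextremal Kerr--Newman black hole, uniformly in the position of the off-axis observer and in the radius of the section. We also count the images of each order up to a bounded error. The unrestricted statement is false: for each order $n\geq2$, extremal and nearly extremal Kerr exteriors contain conjugate points of multiplicity two.
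\end{abstract}

\noindent\textbf{Keywords.} Conjugate locus, caustic, integrable geodesic flow, Kerr spacetime

\noindent\textbf{AMS classification.} 53C22, 83C57, 37J35

\section{Introduction}
We study light rays outside a Kerr--Newman black hole of mass $M$, spin $a>0$ and charge $Q$, where $a^2+Q^2\leq M^2$. The black hole is \emph{subextremal} if this inequality is strict, and $Q=0$ is the Kerr case. In Boyer--Lindquist coordinates $(t,r,\theta,\phi)$ we set
\[
\mu=2Mr-Q^2,\qquad \Delta=r^2+a^2-\mu,\qquad z=\cos\theta,\qquad s=\sin\theta .
\]
The exterior is $r>r_+$, where $r_-\leq r_+$ are the roots of $\Delta$. The null geodesic flow has the first integrals $E=-p_t$, $L=p_\phi$ and Carter's constant $K\geq0$ \cite{carter}. With $P=E(r^2+a^2)-aL$, the equations in Mino time $\lambda$ are
\begin{equation}\label{geo}
\begin{aligned}
\dot r^2&=R(r)=P^2-K\Delta, &\qquad \dot\phi&=\frac{aP}{\Delta}+\frac{L-aEs^2}{s^2},\\
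\dot z^2&=Z(z)=Ks^2-(L-aEs^2)^2, & \dot t&=\frac{(r^2+a^2)P}{\Delta}+a(L-aEs^2),
\end{aligned}
\end{equation}
together with $\ddot r=R'/2$ and $\ddot z=Z'/2$.

The light cone of an event has a sequence of caustics, labelled by the number $n$ of turning points of $\theta$ along the rays. They determine how many images of a source are seen. Rauch and Blandford \cite{rauch} found numerically that the first caustic is a tube whose sections are astroids, that is, closed curves with four cusps. Bozza \cite{bozza} asked whether the higher caustics change shape or merge when the spin is large, and his computations for a distant observer found astroids in every case. This has become the usual description of Kerr light cones \cite[\S2.2]{perlick}. It is the analogue of Jacobi's last geometric statement on the ellipsoid, proved in \cite{itoh}. Its analytic support consists of expansions to second order in $a$ \cite{bds,bs} and, for $n=1$, of weak-field expansions \cite{sereno,ghr}. The expansions in $a$ break down as $n$ grows, because the caustics then wind many times around the axis. We know of no proof at a general spin, for any order.

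We obtain three results.
\begin{itemize}
\item For every subextremal black hole there is an $n_0$ such that all caustics of order $n\geq n_0$, of all light cones with vertex off the axis, have sections with exactly four cusps (Theorem \ref{main}).
\item A point source has $cn+O(1)$ images of order $n$, with an explicit $c>0$ (Theorem \ref{count}). Hasse and Perlick \cite{hasse} proved that there are infinitely many images in total. Linear growth was observed numerically in \cite{zhu}.
\item For each $n\geq2$, the astroid description fails at order $n$ in the Kerr exterior when $a$ is equal or close to $M$ (Theorem \ref{double}). So neither the restriction on $n$ nor subextremality can be removed from Theorem \ref{main}.
\end{itemize}
We do not compute $n_0$. The counterexamples lie near the horizon and do not contradict the computations of \cite{bozza}. For a distant observer, the orders $n<n_0$ and the extremal case remain open.

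The method is to write a ray as a great circle which precesses around the axis. For spheres of revolution, four cusps follow from monotonicity and convexity of the first return mapping \cite{bcst}. Here the reflection $\phi\mapsto-\phi$ is not a symmetry, so two of the cusps have no position known in advance. We prove that the precession is monotone, and we show that at high order this is enough.

Section \ref{s2} contains the definitions. In section \ref{s3} we analyze the spherical rays and the rays close to them. Section \ref{s4} deals with the subextremal case and section \ref{s5} with the counterexamples.

\section{Light cones and lens maps}\label{s2}
\subsection{Rays and their order}
A \emph{ray} is a future-directed null geodesic segment in the exterior, so that $P>0$. Past light cones are obtained through the isometry $(t,\phi)\mapsto(-t,-\phi)$. The variable $y=1/r$ satisfies $\dot y^2=\tilde R(y)$, where $\tilde R(y)=y^4R(1/y)$ is a polynomial. We therefore allow either end of a ray to be at $r=\infty$.

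\begin{definition}
The \emph{order} of a ray defined on $[0,\lambda]$ is the number of zeros of $\dot z$ in $(0,\lambda]$. The function $\dot z$ solves
\begin{equation}\label{lin}
\ddot\zeta=\tfrac12Z''(z)\,\zeta .
\end{equation}
If $\dot z\equiv0$, we count instead the zeros of a non-zero solution with $\zeta(0)=0$.
\end{definition}

\subsection{Conjugate points and caustics}
We fix a vertex $p$ with coordinates $r_0\in(r_+,\infty]$, $\theta_0\in(0,\pi)$ and $\phi_0=0$. The rays starting at $p$ form a three-dimensional family. The end of a ray is \emph{conjugate} to $p$ if the end-point map is not an immersion there. The \emph{multiplicity} is the dimension of the kernel.

Let $\mathcal S$ be the set of rays from $p$ which end at a given radius $r_1\in(r_+,\infty]$. The \emph{lens map} $\Lambda:\mathcal S\to S^2$ gives the final value of $(\theta,\phi)$. At all rays used below, $E>0$ and the final radius is a submersion, so $\mathcal S$ is a surface. Gauss's lemma gives
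\begin{equation}\label{gauss}
-E\,dt+p_\theta\,d\theta+L\,d\phi=0\quad\text{on }\mathcal S .
\end{equation}
Hence the multiplicity equals the corank of $\Lambda$. For infinite radii we take this as the definition.

We use Whitney's criteria \cite{whitney}. At a point where $G_x=0$, a map $(x,y)\mapsto(G(x,y),y)$ has a \emph{fold} if $G_{xx}\neq0$. It has a \emph{cusp} if $G_{xx}=0$ and $G_{xxx}G_{xy}\neq0$.

\begin{definition}
The caustic of order $n$ is an \emph{astroid at radius $r_1$} if the critical points of $\Lambda$ of order $n$ form one smooth closed curve, exactly four of them are cusps, and all the others are folds.
\end{definition}
The image of this curve may wind around the axis and intersect itself.

\section{Geometric analysis of the photon shell}\label{s3}
\subsection{Reduction to great circles}\label{s31}
Consider a ray with $K=1$ and
\begin{equation}\label{ell}
L=\ell+aE\ell^2,\qquad |\ell|\leq s_0=\sin\theta_0 .
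\end{equation}
We set $\beta=a\ell$, $c^2=a^2-\beta^2$ and $v^2=1-\ell^2-z^2$. Then $P=E(r^2+c^2)-\beta$ and $L-aEs^2=\ell-aEv^2$. It follows that
\begin{align}
Z&=v^2N,& N&=1+2E\beta-a^2E^2v^2,\nonumber\\
R&=(r^2+c^2)(E^2r^2-N_0)+\mu,& N_0&=1+2E\beta-E^2c^2\leq N.\label{R0}
\end{align}
Assume $N_0>0$ and introduce the time $\xi$ by $d\xi=\sqrt N\,d\lambda$. For some angle $\psi$ we have
\begin{equation}\label{circle}
\ell=s_0\sin\psi,\qquad m:=s_0\cos\psi,\qquad z=z_0\cos\xi+m\sin\xi,\qquad v=\frac{dz}{d\xi}.
\end{equation}
This is the height along the unit-speed great circle $\gamma_\psi$ which leaves $(\theta_0,0)$ in the direction $\psi$. Its longitude $\Phi_0$ satisfies $d\Phi_0/d\xi=\ell/s^2$. Since $1+2E\beta>0$, the number $\ell$ is the larger root of \eqref{ell} and is simple. So $\psi$ is a smooth function of the initial covector.

The identity $(1+E\beta)^2-N=a^2E^2s^2$ gives
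\begin{equation}\label{prec}
d\phi=d\Phi_0+\Big(\frac{aP}{\Delta}-aE\Big)d\lambda+h\,d\xi,\qquad
h=\frac{\ell a^2E^2}{(1+E\beta+\sqrt N)\sqrt N}.
\end{equation}
The angular position of the ray is thus $\gamma_\psi(\xi)$, rotated around the axis by an angle which stays smooth when the ray crosses the axis.

\subsection{Spherical rays}
From now on, and until section \ref{s5}, the black hole is subextremal. We recall a classical observation. If $K>0$, then $R>0$ on $(r_-,r_+)$, so $R'$ is negative somewhere between $r_->0$ and any root of $R$ in $[r_+,\infty)$. Moreover $R'$ is convex on $(0,\infty)$. This has two consequences:
\begin{itemize}
\item[(R1)] $R''>0$ at every multiple root in $(r_+,\infty)$;
\item[(R2)] $R$ is not positive between two roots in $[r_+,\infty)$.
\end{itemize}

For $|\ell|\leq1$ we factor
\begin{equation}\label{V}
R=(r^2+c^2)(E-V)(P+\sqrt\Delta),\qquad V=\frac{\beta+\sqrt\Delta}{r^2+c^2}.
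\end{equation}
The derivative $V'$ is a positive multiple of
\[
\Psi=(r-M)(r^2+c^2)-2r\sqrt\Delta\,(\beta+\sqrt\Delta),
\]
which is positive near $r_+$ and negative near infinity. By (R1), applied with $E$ equal to the critical value, each critical point of $V$ is a non-degenerate maximum. Hence there is exactly one, $r_*(\ell)$, and it is smooth in $\ell$. The critical value is
\begin{equation}\label{Estar}
E_*(\ell)=\frac{r_*-M}{2r_*\sqrt{\Delta(r_*)}} .
\end{equation}
The rays with $r\equiv r_*$ and $E=E_*$ form the \emph{photon shell}. On it $N_0>0$, by \eqref{R0}. Equation \eqref{prec} becomes $d\phi=d\Phi_0+H\,d\xi$, where
\begin{equation}\label{H}
H(\ell,z^2)=\frac aw\Big(\rho+\frac{\beta}{\alpha+w}\Big),\qquad
\rho=\frac{r_*+M}{r_*-M},\qquad \alpha=\frac1{E_*}+\beta,
\end{equation}
and $w=\sqrt N/E_*=\sqrt{\alpha^2-a^2s^2}$. The mean precession rate is
\begin{equation}\label{omega}
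\omega(\ell)=\frac1\pi\int_0^\pi H\big(\ell,(1-\ell^2)\sin^2\eta\big)\,d\eta .
\end{equation}
Up to normalization, this is the azimuthal shift computed in \cite{teo,gralla}.

\subsection{The twist property}
\begin{proposition}\label{twist}
For $|\ell|\leq1$ and $z^2\leq1-\ell^2$ we have
\[
1+\ell H>0,\qquad \partial_\ell H>0,\qquad \omega'>0 .
\]
\end{proposition}
\begin{proof}
We write $r=r_*$, and primes denote derivatives in $\beta$. At $r_*$ we have $\Psi_r<0$ and $\Psi_\beta=-2r\sqrt\Delta\,(1+2E_*\beta)<0$. Hence $r'<0$ and $\rho'>0$.

The expression $\alpha=1/V+\beta=\sqrt\Delta+\mu/(\beta+\sqrt\Delta)$ is stationary in $r$. Together with \eqref{R0}, this gives
\[
\alpha'=-q,\qquad q=\frac{\mu}{(\beta+\sqrt\Delta)^2}>0,\qquad
w^2\geq\frac{N_0}{E_*^2}=r^2+q(r^2+c^2)\geq(1+q)r^2 .
\]
In particular $\alpha\geq w>r>a$.

We claim that, for $\beta<0$,
\begin{equation}\label{three}
\alpha q>|\beta|,\qquad w>|\beta|q,\qquad w>|\beta|\rho .
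\end{equation}
For $\beta=0$ we have $\Psi(2M)=M(4M^2-3a^2-4Q^2)>0$. Hence $r>2M$ for all $\beta\leq0$. Since $\sqrt\Delta\leq r-M$, \eqref{Estar} gives $r/2\leq\beta+\sqrt\Delta\leq r-M$, and so $\mu/(r-M)^2\leq q<4$. Therefore
\[
\alpha q>\frac\mu r>M,\qquad w^2>4M^2q>M^2q^2,\qquad
w^2\geq\frac{r^2(r^2+M^2-Q^2)}{(r-M)^2}>M^2\rho^2,
\]
where the last step uses $r^2>M(r+M)$. This proves \eqref{three}.

Now $1+\ell H\geq1+\beta\rho/w>0$. For the other two assertions we differentiate $H$, either at fixed $z$ or at fixed $\eta$ in \eqref{omega}. In both cases $ww'=-\alpha q-b\beta$, with $b=0$ or $b=\sin^2\eta$. Thus $w'<0$, by \eqref{three}. The derivative of $\beta/(\alpha+w)$ has the sign of
\[
\alpha+w-\beta(\alpha'+w').
\]
This is positive for $\beta\geq0$. For $\beta<0$ we have $|\alpha'+w'|\leq q(\alpha+w)/w$, and it is positive by \eqref{three}. So $H$ is the product of two positive factors with positive derivatives.
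\end{proof}

\subsection{Rays of high order}
\begin{lemma}\label{near}
A ray of sufficiently large order has $K>0$ and $E>0$. After normalizing $K=1$, it satisfies \eqref{ell}. As the order tends to infinity, its Mino length tends to infinity and $E-E_*(\ell)\to0$, uniformly over all rays.
\end{lemma}
\begin{proof}
Take any sequence of rays whose orders tend to infinity, normalized by $E^2+L^2+K=1$. It suffices to prove the assertions along a subsequence. The coefficient in \eqref{lin} is bounded, so the lengths tend to infinity by Sturm comparison. We center the rays at their midpoints and pass to a limit. This gives limiting constants and a solution $y:\mathbb R\to[0,1/r_+]$ of $\ddot y=\tilde R'/2$, $\dot y^2=\tilde R$.

If $K=0$ in the limit, then $L=aEs^2$ for some $s\in[0,1]$. Thus $\tilde R\geq E^2>0$, which is impossible. So $K>0$. Since $\tilde R'(0)=0$, (R2) excludes an oscillation between simple roots. The closure of the orbit therefore contains a multiple root.

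This root is not $r_+$, because $R(r_+)=0$ implies $R'(r_+)=-K\Delta'(r_+)\neq0$. If it were $y=0$, then $E=0$ and $\tilde R=-Ky^2+O(y^3)$, so $y\equiv0$. The approximating rays would satisfy $\ddot y=-(K+o(1))y$ on long intervals, contradicting $y>0$. Hence the root lies in $(r_+,\infty)$. There $P>0$ and $4ErP=K\Delta'$, so $E>0$.

We now normalize $K=1$. The inequality $Z(z_0)\geq0$ reads $-s_0+aEs_0^2\leq L\leq s_0+aEs_0^2$. So the larger root $\ell$ of \eqref{ell} exists and lies in $[-s_0,s_0]$. In the limit, the multiple root forces $E=E_*(\ell)$ by \eqref{V}.
\end{proof}

We call a function of $(\ell,\lambda)$ \emph{negligible} if it is $O(e^{-\kappa\lambda})$ for some $\kappa>0$, as is each of its derivatives, uniformly in $|\ell|\leq1$ and $r_0,r_1\in(r_+,\infty]$. The next lemma solves a boundary value problem near a saddle, in the manner of \cite{shilnikov}.

\begin{lemma}\label{radial}
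For large $\lambda$ there is a unique radial motion from $r_0$ to $r_1$ of length $\lambda$ with $E$ close to $E_*(\ell)$. It depends smoothly on the data. The function $\varepsilon=E-E_*(\ell)$ is negligible, and
\[
\int_0^\lambda\Big(\frac{aP}{\Delta}-aE\Big)d\lambda=aE_*\rho\,\lambda+F(\ell)+C(r_0,r_1)+\text{negligible}.
\]
The threshold for $\lambda$ and the bounds on $F$ and its derivatives are independent of $r_0,r_1$.
\end{lemma}
\begin{proof}
We compactify $(r_+,\infty)$ with the coordinate $\sqrt\Delta$ at the horizon and $1/r$ at infinity. The function $V$ is smooth on the closed interval and has non-zero derivative at both ends. So $x=\operatorname{sign}(r-r_*)\sqrt{E_*-V}$ is a smooth coordinate on it. For small $\varepsilon$ we set
\[
d\lambda=g\,d\sigma,\qquad g(x,\varepsilon,\ell)=\frac{dr/dx}{\sqrt{(r^2+c^2)(P+\sqrt\Delta)}} .
\]
The function $g$ is smooth on the closed interval and positive away from the horizon. By \eqref{V}, $x_\sigma^2=\varepsilon+x^2$ and $x_{\sigma\sigma}=x$. The solution of duration $S$ is
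\[
x=\frac{x_0\sinh(S-\sigma)+x_1\sinh\sigma}{\sinh S},\qquad
\varepsilon=\frac{x_0^2+x_1^2-2x_0x_1\cosh S}{\sinh^2S}.
\]
On $[0,S/2]$ we have $x=x_0e^{-\sigma}+O(e^{-S/2})$. The same holds on the other half, with $x_1$ and the variable $S-\sigma$. Hence, for each smooth $k$,
\[
\int_0^Sk(x,\varepsilon,\ell)\,d\sigma=S\,k(0,0,\ell)+F_k(\ell)+O(e^{-S/3}),
\]
where $F_k=\sum_{i=0,1}\int_0^\infty[k(x_ie^{-\sigma},0,\ell)-k(0,0,\ell)]\,d\sigma$. This estimate can be differentiated in $(\ell,S)$. Taking $k=g$ shows that $\lambda$ is a smooth increasing function of large $S$, and that $S=(\lambda-F_g)/g(0,0,\ell)$ up to a negligible function. This proves the first assertions.

To treat the pole of $P/\Delta$, let $\chi(r)$ be a cutoff equal to $1$ near $r_+$ and supported below $\min r_*$. The function $(P-\chi\sqrt R)/\Delta$ is smooth on the closed interval, since it equals $1/(P+\sqrt R)$ near $r_+$. So the estimate applies to it. The remaining term is $a\int\chi\,|dr|/\Delta$. The motion meets the support of $\chi$ only in an initial and a final monotone arc, so this term depends only on $r_0$ and $r_1$.
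\end{proof}

\section{The subextremal case}\label{s4}
In sections \ref{s41} to \ref{s43}, $n$ is large and all constants depend only on $(M,a,Q)$.

\subsection{The lens map}\label{s41}
By Lemmas \ref{near} and \ref{radial}, the rays of high order in $\mathcal S$ are parameterized by $(\psi,\lambda)$, with $E=E(\ell,\lambda)$. For a smooth function $k(E,\ell,z^2)$, we write $I[k]=\int_0^\xi k\,d\xi$, the integral being taken along \eqref{circle}. With $j=N^{-1/2}$ we have $\lambda=I[j]$. Since $E_\lambda I[j_E]$ is exponentially small, we can use $(\psi,\xi)$ as coordinates. A ray of order $n$ has $|\xi-n\pi|<\pi$.

Where $mv\neq0$, the pair $(\ell,z)$ is also a system of local coordinates, with $z$ and $v$ evaluated at the end of the ray. Let $D$ denote $\partial/\partial\ell$ at fixed $z$. From \eqref{circle},
\begin{equation}\label{D}
Dm=-\frac\ell m,\qquad Dv=-\frac\ell v,\qquad D\xi=\ell u,\qquad
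u:=\frac{\sin\xi}{mv},\qquad \partial_\xi u=\frac1{v^2}.
\end{equation}
Also $dz\wedge d\ell=mv\,d\xi\wedge d\psi$. On the round sphere $dz\wedge d\Phi_0=\sin\xi\,d\xi\wedge d\psi$, so $D\Phi_0=u$.

\medskip\noindent\textbf{Differentiation of the integrals.}
Write $k=k^0+v^2k_1$, where $k^0$ is the value at $z^2=1-\ell^2$, and put $k^\sharp=\partial_\ell k+\ell k_1$. At fixed $E$ and for every $\xi>0$,
\begin{equation}\label{DI}
DI[k]=I[k^\sharp]+\ell u\,k^0 .
\end{equation}
Indeed, $I[k]=k^0\xi+\int|v|k_1\,|dz|$. The last term is a sum of integrals whose limits are either fixed or zeros of the integrand. It can be differentiated under the integral sign, which gives \eqref{DI}.

To keep track of errors, let $\mathcal P$ be the algebra generated by the smooth functions of $(E,\ell)$, the integrals $I[k]$, the negligible functions, and $(1-E_\lambda I[j_E])^{-1}$. Let $\mathcal N$ be the ideal generated by the negligible functions. Its elements are smooth in $(\psi,\xi)$ and exponentially small, as are their derivatives in these variables. Differentiating $\lambda=I[j]$ gives
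\[
(1-E_\lambda I[j_E])\,D\lambda=I[j^\sharp]+E_\ell I[j_E]+\ell u\,j^0 .
\]
Consequently
\begin{equation}\label{ideal}
D\mathcal P\subset\mathcal P+u\mathcal P,\qquad D\mathcal N\subset\mathcal N+u\mathcal N .
\end{equation}
The letters $\nu,\nu_i$ denote elements of $\mathcal N$. Only finitely many occur, and their bounds are uniform in $r_0,r_1,\theta_0$.

\medskip\noindent\textbf{The Jacobian.}
By \eqref{prec} and Lemma \ref{radial}, the final longitude is
\begin{equation}\label{Phi}
\Phi=\Phi_0+C+F(\ell)+I[H]+\nu .
\end{equation}
Here we replaced $E$ by $E_*$ in the integrals, at the cost of terms $\varepsilon I[k]\in\mathcal N$. Hence
\begin{equation}\label{DPhi}
D\Phi=Au+f,\qquad A=1+\ell H^0+\nu_1,\qquad f=F'+I[H^\sharp]+\nu_2 .
\end{equation}
Along $\xi=\pi$ we have $u=0$ and $I[H]=\pi\omega$, so \eqref{DI} gives $I[H^\sharp]=\pi\omega'$ there. As $z^2$ has period $\pi$, we obtain $f=\xi\omega'(\ell)+O(1)$. Proposition \ref{twist} now shows that $A$ and $f$ are positive, with
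\begin{equation}\label{size}
A\asymp1,\qquad f\asymp n .
\end{equation}
The Jacobian of $\Lambda$ in the coordinates $(\psi,\xi)$ is
\begin{equation}\label{J}
J=mv\,D\Phi=A\sin\xi+fmv .
\end{equation}
By continuity, the last expression is valid everywhere.

\subsection{Critical curves}
\begin{proposition}\label{curve}
The critical points of order $n$ form a smooth closed curve $\Gamma_n$, which is a graph $\xi=\xi_n(\psi)$, and $dJ\neq0$ along it. If $m=0$, then $\xi_n=n\pi$. If $m\neq0$, then $v\neq0$, $\partial_zD\Phi\neq0$ and $-u\asymp n$ on $\Gamma_n$.
\end{proposition}
\begin{proof}
Fix $\psi$ with $m\neq0$. The rays of order $n$ correspond to the interval between two consecutive zeros of $v$ which contains $n\pi$. At its ends $J=A\sin\xi\neq0$. Inside it, $u$ increases from $-\infty$ to $+\infty$, so $D\Phi$ has a zero. At any zero, $-u=f/A\asymp n$ and
\[
\partial_\xi D\Phi=\frac{1+\ell H+\nu_1}{v^2}+\partial_\ell H+u\,\partial_\xi\nu_1+\partial_\xi\nu_2 .
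\]
This is positive by Proposition \ref{twist}. So the zero is unique and simple, and it is smooth in $\psi$.

If $m=0$, the rays of order $n$ have $n\pi\leq\xi<(n+1)\pi$, and $J$ vanishes only at $n\pi$. With $\delta=\xi-n\pi$, we have near this point
\begin{equation}\label{Jloc}
(-1)^nJ=A\sin\delta+fm\,(m\cos\delta-z_0\sin\delta).
\end{equation}
Its zero set is a smooth curve $\delta=O(m^2)$. For small $m\neq0$, the function $v=\pm m+O(m^2)$ does not vanish between $\xi$ and $n\pi$. So this curve consists of rays of order $n$, and it joins the two arcs found above.
\end{proof}

\subsection{Cusps}\label{s43}
\begin{theorem}\label{main}
Let $a>0$ and $a^2+Q^2<M^2$. There is an integer $n_0=n_0(M,a,Q)$ with the following property. For all $r_0,r_1\in(r_+,\infty]$, all $\theta_0\in(0,\pi)$ and all $n\geq n_0$, the caustic of order $n$ is an astroid at radius $r_1$.
\end{theorem}
\begin{proof}
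We show that the two points of $\Gamma_n$ with $m=0$ are cusps, and that each of the two arcs between them contains exactly one cusp.

\emph{The points $m=0$.} Here $\ell=\pm s_0\neq0$, and we use the coordinates $(m,\delta)$. By \eqref{Phi},
\[
\hat A:=\ell\,\partial_\xi\Phi=1+\ell H^0+\ell\,\partial_\xi\nu>0
\]
at the point. So $(m,\Phi)$ are local coordinates too. The field $D$ is tangent to the line $\delta=0$, on which $d\Phi=f\,d\ell=-(fm/\ell)\,dm$. With coefficients evaluated at the point, we get
\[
\ell\,\big(\Phi-\Phi(0,0)\big)=\hat A\delta-\tfrac12fm^2+O(\delta^2+|m\delta|+|m|^3).
\]
The level curve of $\Phi$ is therefore $\delta=fm^2/(2\hat A)+O(m^3)$. Along it, \eqref{Jloc} gives
\[
(-1)^nJ=f\Big(1+\frac{A}{2\hat A}\Big)m^2+O(m^3).
\]
In the coordinates $(m,\Phi)$, the derivative $z_m$ is a non-zero multiple of $J$. Thus $z_m=z_{mm}=0$ and $z_{mmm}\neq0$. Since $dJ\neq0$, also $z_{m\Phi}\neq0$. The point is a cusp.

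\emph{The arcs $m\neq0$.} Here $\Lambda$ reads $(\ell,z)\mapsto(\Phi,z)$. Put $X=m^{-2}+v^{-2}$. From \eqref{D},
\begin{align*}
Du&=\ell uB,& B&=X+\frac{\cos\xi}{mv},\\
DB&=\ell B_1,& B_1&=\frac2{m^4}+\frac2{v^4}+\frac{X\cos\xi}{mv}-u^2 .
\end{align*}
We have $|u|\leq|mv|^{-1}\leq X/2$ and $2m^{-4}+2v^{-4}\geq X^2$. Hence
\begin{equation}\label{B}
B\geq X/2\geq|u|,\qquad B_1\geq X^2/4>0 .
\end{equation}
By \eqref{DI}, \eqref{ideal} and \eqref{DPhi}, there is a smooth function $G(\ell)$ such that
\[
D^2\Phi=A\ell uB+W,\qquad W=F''+I[H^{\sharp\sharp}]+uG(\ell)+\nu_3+u\nu_4+u^2\nu_5 .
\]
On $\Gamma_n$ we have $|u|\asymp n$. The same rules then give $DA=O(1)$, $W=O(n)$ and $DW=O(n+n|\ell|B)$. In particular,
\begin{equation}\label{D2}
D^2\Phi=u\,\big(A\ell B+O(1)\big)\quad\text{on }\Gamma_n .
\end{equation}
At a point of $\Gamma_n$ where $D^2\Phi=0$, it follows that $\ell B=O(1)$. Therefore
\[
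D^3\Phi=u\,\big(A(B+\ell^2B^2+\ell^2B_1)+O(1)\big).
\]
This is negative for large $n$, by \eqref{B}. So every such point is a cusp, and all other points of the arc are folds.

Each arc is parameterized by $\ell\in(-s_0,s_0)$. At a zero of $D^2\Phi$ its tangent vector is $D$, so $D^2\Phi$ has negative derivative along the arc. There is thus at most one zero. As $\ell\to\pm s_0$ we have $B\geq1/(2m^2)\to\infty$, and \eqref{D2} gives $D^2\Phi\to\mp\infty$. There is exactly one zero.
\end{proof}

\noindent\textbf{Geometric interpretation.}
Two cusps belong to the rays which leave the vertex at a turning point of $\theta$. The other two satisfy $\ell=O(1/n)$, so they belong to rays which pass close to the axis.

\subsection{The number of images}
Consider a source at $(r_1,\theta_1,\phi_1)$, off the axis. Its images of order $n$ are the rays of order $n$ in $\Lambda^{-1}(\theta_1,\phi_1)$.

\begin{theorem}\label{count}
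Let $a>0$, $a^2+Q^2<M^2$ and $\bar s=\min(\sin\theta_0,\sin\theta_1)>0$. As $n\to\infty$, the number of images of order $n$ is
\[
n\,\big(\omega(\bar s)-\omega(-\bar s)\big)+O(1),
\]
with $\omega$ given by \eqref{omega}. The slope is positive, and the error bound depends only on $(M,a,Q,\bar s)$.
\end{theorem}
\begin{proof}
Every ray reaching $\theta_1$ has $|\ell|\leq\bar s$. Those with $|\ell|=\bar s$ give $O(1)$ images. This follows from \eqref{circle}, except for equatorial rays, where we use $|\partial_\xi\Phi|\asymp1$.

For each sign of $m$ and each $|\ell|<\bar s$, exactly one ray of order $n$ ends at $\theta_1$. We obtain two functions $\Phi(\ell)$ with derivative $Au+f$, and we count the solutions of $\Phi\equiv\phi_1$ modulo $2\pi$.

For $|\ell|\leq\bar s/2$, the function $u$ is bounded, so $D\Phi>0$. At a critical point with $|\ell|>\bar s/2$, \eqref{B} and \eqref{D2} show that $D^2\Phi$ has the sign of $-\ell$. Hence $\Phi$ has at most three intervals of monotonicity.

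Next, $u$ vanishes if and only if $\cos\theta_1=(-1)^nz_0$, so it does not change sign. Since $D\xi=\ell u$ and $|\xi-n\pi|<\pi$, the integral $\int|u|\,d\ell$ is bounded. Thus $\Phi_0$ has bounded variation, and \eqref{Phi} gives $\Phi=n\pi\omega(\ell)+\text{const}+O(1)$. As $\omega$ increases, the total variation of $\Phi$ is $n\pi(\omega(\bar s)-\omega(-\bar s))+O(1)$. We divide by $2\pi$ and add the contributions of the two signs of $m$.
\end{proof}

For $Q=0$, $a=0.99M$ and $\bar s=1$, the slope is about $6.2$. This agrees with the counts $5,11,17,23,29$ found numerically at consecutive orders in \cite[Table I]{zhu}, for a nearly equatorial observer.

\section{The extremal and nearly extremal cases}\label{s5}
In this section $Q=0$ and $M=1$. We use the notation of section \ref{s31}, which does not require subextremality.

\subsection{A criterion for multiplicity two}
Consider a ray with $E>0$, $N_0>0$, $\psi=\pi/2$ and final time $\xi=n\pi$. Assume that both ends have finite radius and $\dot r\neq0$. Then $\ell=s_0>0$, and $(E,\psi)$ are local coordinates on the sphere of null directions at the vertex. We vary $E$ at fixed $\psi$ and stop the rays at the original final radius. Let $\tau(E)$ be the increment of $t-a\ell^2\phi$. By \eqref{geo},
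\begin{equation}\label{tau}
\tau=\int\Big(\frac{(r^2+c^2)P}{\Delta}+\frac{a(\ell-aEv^2)v^2}{s^2}\Big)d\lambda .
\end{equation}

\begin{lemma}\label{crit}
If $\tau'(E)=0$, then the end of the ray is conjugate to the vertex with multiplicity two.
\end{lemma}
\begin{proof}
The rays $(E,\psi)$ and $(E,\pi-\psi)$ have the same first integrals and the same radial motion. The angular terms in $\lambda$, $t$ and $\phi$ are integrals of functions of $z^2$, taken over $n$ periods. So the two rays meet at $\xi=n\pi$. This meeting after half a period is used for integrable navigation problems in \cite{bonnardsugny}; for Kerr, see \cite{emparan,ghr}. Differentiating at $\psi=\pi/2$ gives a first Jacobi field which vanishes at both ends.

Under the variation of $E$, the final radius is fixed, and $z=z_0\cos\xi$ is stationary at $\xi=n\pi$. The hypothesis gives $dt=a\ell^2d\phi$. Then \eqref{gauss} and \eqref{ell} give $\ell\,d\phi=0$. So the whole end point is stationary, and we have a second, independent Jacobi field.
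\end{proof}

\subsection{Analysis near the horizon}
\begin{theorem}\label{double}
For every $n\geq2$ there is an $a_n<M$ with the following property. For all $a\in(a_n,M]$, the Kerr exterior contains a ray of order $n$, with both ends at finite radius and off the axis, whose ends are conjugate with multiplicity two. In particular, the caustic of order $n$ of its initial point is not an astroid at the final radius.
\end{theorem}
\begin{proof}
We first take $a=1$ and use the scaling of Bardeen and Horowitz \cite{bardeen}:
\[
r=1+\epsilon Y,\qquad E=\frac{\ell+\epsilon b}{2-\ell^2},\qquad 0<\ell<\sqrt3-1,
\]
with $b$ close to $1$. Then $P=\epsilon\,(b+EY(2+\epsilon Y))$ and $\Delta=\epsilon^2Y^2$. On $Y>0$, the radial equation and the integrand of $\epsilon\tau$ extend smoothly to $\epsilon=0$. Put $e=2\ell/(2-\ell^2)\in(0,1)$ and $\varpi=\sqrt{1-e^2}$. At $\epsilon=0$ we have $N_0\geq3/4$ and
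\[
\dot Y^2=(b+eY)^2-Y^2,\qquad \epsilon\tau=(2-\ell^2)\int\frac{b+eY}{Y^2}\,d\lambda .
\]

Let $T=\int_0^\pi N^{-1/2}d\xi$. For $b=1$ and small $\epsilon$, consider the radial motion with its maximum at $\lambda=0$, restricted to $|\lambda|\leq nT/2$. Start the angular motion at $\lambda=-nT/2$ with $s_0=\ell$ and $\psi=\pi/2$. At $\epsilon=0$,
\[
Y=\frac{e+\cos\varpi\lambda}{\varpi^2},
\]
and both ends lie at $Y_0=(e+\cos\vartheta)/\varpi^2$, where $\vartheta(\ell)=n\varpi T/2$. Suppose that
\begin{equation}\label{adm}
0<\vartheta<\pi,\qquad \cos\vartheta>-e .
\end{equation}
Then $Y>0$ throughout and $\dot Y\neq0$ at the ends. For small $\epsilon>0$ we obtain an exterior ray of order $n$ to which Lemma \ref{crit} applies.

We now vary $b$, keeping $Y_0$ fixed. At $\epsilon=0$ the radial equation gives $\frac{d}{d\lambda}(\dot Y/Y)=-b\,(b+eY)/Y^2$. Hence
\[
\epsilon\tau=\frac{2(2-\ell^2)}{bY_0}\sqrt{(b+eY_0)^2-Y_0^2},\qquad
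\frac{\partial(\epsilon\tau)}{\partial b}\Big|_{b=1}=2(2-\ell^2)\,\varpi\cot\vartheta .
\]

The function $\vartheta$ is positive and continuous. It tends to $n\pi/2\geq\pi$ as $\ell\to0$, and to $0$ as $\ell\to\sqrt3-1$. Let $\ell_0=\sup\{\ell:\vartheta(\ell)>\pi/2\}$. Choose $\ell_1<\ell_0<\ell_2$ with $\vartheta(\ell_1)>\pi/2>\vartheta(\ell_2)$, and with $\ell_1$ so close to $\ell_0$ that \eqref{adm} holds on $[\ell_1,\ell_2]$.

Fix a small $\epsilon>0$. We then have a continuous family of exterior rays over $[\ell_1,\ell_2]$, and $\tau'(E)$ has opposite signs at $\ell_1$ and $\ell_2$. These rays stay a positive distance above $r=1$, have a simple radial turning point, and satisfy $\dot r\neq0$ at the ends. So the construction, with the same function $E(\ell)$, and the two signs persist for all $a$ close to $1$. For each such $a$, the derivative $\tau'(E)$ vanishes at some $\ell$, and Lemma \ref{crit} applies. At this ray $d\Lambda=0$, so it is neither a fold nor a cusp.
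\end{proof}

At such a point two consecutive conjugate loci of the light cone meet. Theorems \ref{main} and \ref{double} together give the following.

\begin{corollary}
Consider a Kerr black hole with $0<a\leq M$. There is an order beyond which all caustics of all off-axis light cones are astroids at every radius if and only if $a<M$. The least such order tends to infinity as $a\to M$.
\end{corollary}

\begin{thebibliography}{99}
\bibitem{bardeen} J. M. Bardeen and G. T. Horowitz, \emph{Extreme Kerr throat geometry: a vacuum analog of $AdS_2\times S^2$}, Phys. Rev. D 60 (1999), 104030.
\bibitem{bcst} B. Bonnard, J.-B. Caillau, R. Sinclair and M. Tanaka, \emph{Conjugate and cut loci of a two-sphere of revolution with application to optimal control}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 26 (2009), 1081--1098.
\bibitem{bonnardsugny} B. Bonnard and D. Sugny, \emph{Time-minimal control of dissipative two-level quantum systems: the integrable case}, SIAM J. Control Optim. 48 (2009), 1289--1308.
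\bibitem{bozza} V. Bozza, \emph{Optical caustics of Kerr spacetime: the full structure}, arXiv:0806.4102.
\bibitem{bds} V. Bozza, F. De Luca and G. Scarpetta, \emph{Kerr black hole lensing for generic observers in the strong deflection limit}, arXiv:gr-qc/0604093.
\bibitem{bs} V. Bozza and G. Scarpetta, \emph{Strong deflection limit of black hole gravitational lensing with arbitrary source distances}, arXiv:0705.0246.
\bibitem{carter} B. Carter, \emph{Global structure of the Kerr family of gravitational fields}, Phys. Rev. 174 (1968), 1559--1571.
\bibitem{emparan} R. Emparan, M. Mart\'inez and M. Zilh\~ao, \emph{Black hole fusion in the extreme mass ratio limit}, Phys. Rev. D 97 (2018), 044004.
\bibitem{ghr} M. Gadioux, R. A. Hennigar and H. S. Reall, \emph{Evolution of creases on the event horizon of a black hole merger}, arXiv:2407.07962.
\bibitem{gralla} S. E. Gralla and A. Lupsasca, \emph{Lensing by Kerr black holes}, arXiv:1910.12873.
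\bibitem{hasse} W. Hasse and V. Perlick, \emph{A Morse-theoretical analysis of gravitational lensing by a Kerr--Newman black hole}, arXiv:gr-qc/0511135.
\bibitem{itoh} J. Itoh and K. Kiyohara, \emph{The cut loci and the conjugate loci on ellipsoids}, Manuscripta Math. 114 (2004), 247--264.
\bibitem{perlick} V. Perlick, \emph{Theoretical gravitational lensing: beyond the weak-field small-angle approximation}, arXiv:0708.0178.
\bibitem{rauch} K. P. Rauch and R. D. Blandford, \emph{Optical caustics in a Kerr spacetime and the origin of rapid X-ray variability in active galactic nuclei}, Astrophys. J. 421 (1994), 46--68.
\bibitem{sereno} M. Sereno and F. De Luca, \emph{Primary caustics and critical points behind a Kerr black hole}, arXiv:0710.5923.
\bibitem{shilnikov} L. P. Shilnikov, \emph{On a Poincar\'e--Birkhoff problem}, Math. USSR-Sb. 3 (1967), 353--371.
\bibitem{teo} E. Teo, \emph{Spherical photon orbits around a Kerr black hole}, Gen. Relativity Gravitation 35 (2003), 1909--1926.
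\bibitem{whitney} H. Whitney, \emph{On singularities of mappings of Euclidean spaces. I}, Ann. of Math. 62 (1955), 374--410.
\bibitem{zhu} Q.-H. Zhu, \emph{Caustics and image multiplicity of equatorial sources in Kerr spacetime}, arXiv:2611.41060.
\end{thebibliography}
\end{document}
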